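\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Evaporation of the lossless states of a Bose-Hubbard chain coupled to a non-Markovian environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the mean-field theory of a Bose-Hubbard chain coupled to a common non-Markovian bath, antisymmetric initial states keep all their particles. We determine their fate under the exact quantum dynamics. For any nonzero interaction $U$, a lossless state on $M$ sites contains at most $M(M-1)/2$ particles, and no bound state of chain and bath lies above the highest lossless level. For $U>0$ we deduce that the mean number of particles left at late times is bounded independently of the initial number $N$. These results hold at arbitrary coupling to sub-Ohmic, Ohmic and super-Ohmic baths. When the one-particle levels stay above the bath threshold, an antisymmetric state keeps exactly $N\bmod 2$ particles on two sites, and none on four sites if $N$ is even. In the same regime, for small $UN$, its lifetime is of order $1/(U^2N)$.
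\end{abstract}

\maketitle

\section{Introduction}

Interference can protect a many-body system from its environment. When several bosonic modes decay into one reservoir, some of their superpositions do not radiate, and these are natural candidates for storing particles or quantum information. Kordas, Pavlou and Karanikas~\cite{KPK} studied this situation for an interacting Bose-Hubbard (BH) chain and a bath with memory. They obtained a non-Markovian discrete nonlinear Schr\"odinger (NMDNLS) equation for the mean field, and found that initial states with a $Z_2$ symmetry evolve without losses. They left open whether such effects survive quantum fluctuations.

For memoryless baths, interactions are known to open additional loss channels. Shchesnovich and Mogilevtsev~\cite{SM} eliminated the strongly damped site of a trimer and found a pair-loss channel that mean-field theory misses. Such pair loss can leave a single particle behind~\cite{MS}. Kepesidis and Hartmann~\cite{KH} estimated the effect of weak interactions on the protected modes of a chain. Recently, Windt \emph{et al.}~\cite{Windt} derived effective loss channels for anharmonic oscillators with collective decay, Wu and Pang~\cite{WP} gave conditions for a whole mode to stay dark under nonlinear dynamics, and Chang~\cite{Chang} gave a no-go theorem for two-photon bound states in the continuum. On the rigorous side, the mean-field limit is well understood at fixed time~\cite{Hepp,ES}, and the standard proofs that excited states decay into a boson field assume weak coupling~\cite{HS,BFS}. To our knowledge, none of these approaches controls the late-time state for all particle numbers and all couplings.

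In this work we answer the question of Ref.~\cite{KPK} for the lossless states, with no mean-field, Markov or weak-coupling approximation. Our main result is that, for every $U>0$ and every initial state with $N$ particles, the number $N_S$ of particles in the chain obeys
\begin{equation}\label{eq:main}
\limsup_{t\to\infty}\,\langle N_S(t)\rangle\le n_* ,
\end{equation}
with an explicit constant $n_*$ that does not depend on $N$. Section~\ref{sec:model} introduces the model. In Sec.~\ref{sec:dark} we show that the exact lossless states are annihilated by all power sums of the annihilation operators, which bounds their particle number. In Sec.~\ref{sec:bound} we prove that these states control the energy of every bound state, and in Sec.~\ref{sec:late} we derive Eq.~(\ref{eq:main}).

Section~\ref{sec:life} determines how long the mean-field prediction remains correct. In Secs.~\ref{sec:two} and~\ref{sec:four} we treat the two systems of Ref.~\cite{KPK}, the two-site and four-site chains. For both we find all lossless states and an even-odd effect in the number of survivors.

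\section{The model}\label{sec:model}

We take $\hbar=1$, $M\ge2$ sites, and the Hamiltonian $H=H_S+H_R+H_I$ with
\begin{gather}
H_S=\sum_{i,j=1}^M (h_S)_{ij}a_i^\dagger a_j+V,\qquad
V=\frac U2\sum_{j=1}^M a_j^{\dagger2}a_j^2,\qquad A=\sum_{j=1}^M a_j,\\
H_R=\int_0^\infty\!\omega R^\dagger(\omega)R(\omega)\,d\omega,\qquad
H_I=\int_0^\infty\!\sqrt{D(\omega)}\,\big[A^\dagger R(\omega)+R^\dagger(\omega)A\big]d\omega .
\end{gather}
Here $[R(\omega),R^\dagger(\omega')]=\delta(\omega-\omega')$, and $h_S$ is any Hermitian matrix. The \emph{uniform chain} is the case $(h_S)_{jj}=\varepsilon$, $(h_S)_{j,j\pm1}=-J<0$, with open ends and no other entries. We assume throughout that $D$ is continuous and strictly positive on $(0,\infty)$, and that
\begin{equation}
\int_0^\infty D(\omega)\,d\omega<\infty,\qquad
\Lambda=\int_0^\infty\frac{D(\omega)}{\omega}\,d\omega<\infty .
\end{equation}
The memory kernel is $\mu(t)=\int D(\omega)e^{-i\omega t}d\omega$. The spectral densities of Ref.~\cite{KPK}, $D=\lambda\omega(\omega/E_c)^{s-1}e^{-\omega/E_c}$, satisfy these assumptions for all $\lambda,E_c,s>0$. For them $\Lambda=\lambda\Gamma(s)E_c$, and $\mu(t)\propto(1+iE_ct)^{-s-1}$ is integrable.

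The sum of the particle numbers $N_S$ and $N_R$ of system and bath is conserved. In each sector $H-H_R$ is bounded, so $H$ is self-adjoint and bounded below there. We write $\psi(t)=e^{-iHt}\psi$ and $B(t)=e^{iHt}Be^{-iHt}$.

Let $v=(1,\dots,1)$, and let $\delta$ be the lowest eigenvalue of the matrix $h_S-\Lambda vv^\dagger$. The condition $\delta>0$ says that the coupling leaves all one-particle levels above the bath threshold. Completing the square gives $H_R+H_I\ge-\Lambda A^\dagger A$, and therefore
\begin{equation}\label{eq:lower}
H\ge\sum_{i,j}(h_S-\Lambda vv^\dagger)_{ij}a_i^\dagger a_j+V\ge\delta N_S+V .
\end{equation}

For $N\to\infty$ at fixed $g=UN$, with the bath initially empty, the normalized mean field obeys the NMDNLS equation~\cite{KPK}
\begin{equation}\label{eq:mf}
i\dot\alpha_j=(h_S\alpha)_j+g|\alpha_j|^2\alpha_j-i\int_0^t\mu(t-t')\sum_l\alpha_l(t')\,dt' .
\end{equation}
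In the uniform chain the condition $\alpha_{M+1-j}=-\alpha_j$ is preserved by Eq.~(\ref{eq:mf}) and cancels the memory term. These are the lossless mean-field solutions. Accordingly, we call an $N$-particle state \emph{antisymmetric} if the bath is empty and all particles occupy chain orbitals that are odd under $j\mapsto M+1-j$. Such a state need not be a condensate.

\section{The lossless subspace}\label{sec:dark}

A state $\xi$ of the chain is \emph{lossless} if the bath stays empty at all times when we start from $\xi\otimes|0\rangle$. The action of $H$ on this vector gives $H_S\xi\otimes|0\rangle$ plus $A\xi$ times a nonzero one-particle bath state. Hence, in each sector, the lossless states form the largest $H_S$-invariant subspace of $\ker A$. Let $\cD$ be the sum of these subspaces. It does not depend on the bath. For $U=0$ it contains all antisymmetric states of the uniform chain, and so is infinite dimensional.

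\begin{theorem}\label{th:dark}
Let $U\ne0$ and let $h_S$ be arbitrary. Every power sum $p_k=\sum_ja_j^k$, $k\ge1$, annihilates $\cD$. Consequently $\dim\cD\le M!$, and a lossless state has at most $M(M-1)/2$ particles in total and at most $M-1$ on any site.
\end{theorem}

\begin{proof}
We have $p_1=A$. Suppose that $p_k$ annihilates $\cD$. Since $\cD$ is invariant, so does
\begin{equation}
[p_k,H_S]=k\sum_{i,j}(h_S)_{ij}a_i^{k-1}a_j+kU\sum_ja_j^\dagger a_j^{k+1}+\frac U2k(k-1)p_k .
\end{equation}
The commutator of two operators that annihilate $\cD$ also annihilates it. Only the middle term above fails to commute with $A$, so
\begin{equation}
[A,[p_k,H_S]]=kU\,p_{k+1} .
\end{equation}
The first claim follows by induction.

Thus $P(a_1,\dots,a_M)$ annihilates $\cD$ for every $P$ in the ideal $I\subset\mathbb C[x_1,\dots,x_M]$ generated by the power sums. By Newton's identities, $I$ is also generated by the elementary symmetric polynomials. A classical theorem~\cite{Artin} states that the $M!$ monomials $\prod_jx_j^{d_j}$ with $0\le d_j\le M-j$ form a basis modulo $I$. In particular, $I$ contains every homogeneous polynomial of degree greater than $M(M-1)/2$. A vector $\xi\in\cD$ is determined by the functional $P\mapsto\langle0|P(a)\xi\rangle$, which vanishes on $I$. This gives the bounds on the dimension and on the total number. Finally, expanding $\prod_i(x_j-x_i)=0$ shows that $x_j^M\in I$.
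\end{proof}

The operators $\sum_ja_j^\dagger a_j^2$ and $p_2$ met in the first step correspond to the two effective loss channels of Ref.~\cite{Windt}. Polynomials annihilated by all $p_k$ are known as the harmonic polynomials of the symmetric group.

The number $M(M-1)/2$ cannot be lowered for general hopping. If $h_S=\varepsilon-Jvv^\dagger$, the Vandermonde state $\prod_{i<j}(a_i^\dagger-a_j^\dagger)|0\rangle$ is lossless. Indeed, $A$ annihilates it, and it is an eigenvector of $V$ because all its occupation patterns are permutations of $(0,1,\dots,M-1)$. The uniform chain can also have lossless states with more than one particle. An example is $(a_1^\dagger-a_3^\dagger)(a_1^\dagger-2a_2^\dagger+a_3^\dagger)|0\rangle$ for $M=3$ and $U=-J$, which has energy $2\varepsilon+J$.

Let $E_*$ be the largest eigenvalue of $H_S$ on $\cD$. The vacuum is lossless, so for $U>0$ Theorem~\ref{th:dark} gives
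\begin{equation}\label{eq:Estar}
0\le E_*\le\frac{M(M-1)}2\Big[\|h_S\|+\frac U2(M-2)\Big].
\end{equation}

\section{The bound states}\label{sec:bound}

In a Markovian model the absence of lossless states forces decay. Here this is not enough, because the chain could also hold particles in a bound state dressed by a cloud of bath quanta. The next result limits the energy of such states, whatever their particle number.

\begin{theorem}\label{th:bound}
Let $U\ne0$. If $H$ has an eigenvector with eigenvalue $E$, then $H_S$ has a lossless eigenvector with eigenvalue at least $E$. In particular $E\le E_*$.
\end{theorem}

The idea is that an eigenvector cannot radiate, so removing a particle with $A$ cannot lower its energy. We show that the same is true of any sequence of removals, and that the last one ends in $\cD$. The starting point is the standard pull-through formula (see, e.g., Ref.~\cite{BFS}).

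\begin{proof}
Let $\psi$ be an eigenvector with $n$ particles, and put $L=H-E$. For $\omega=(\omega_1,\dots,\omega_k)$ let $\Omega=\sum_i\omega_i$, and define $\psi_k$ by
\begin{equation}
R(\omega_1)\cdots R(\omega_k)\psi=\prod_i\sqrt{D(\omega_i)}\;\psi_k(\omega).
\end{equation}
The left side is square integrable in $\omega$, since $N_R\le n$. Commuting the operators $R(\omega_i)$ through $H$ gives, for almost every $\omega$,
\begin{equation}\label{eq:pull}
(L+\Omega)\psi_k(\omega)=-\sum_{i=1}^kA\psi_{k-1}(\omega^i),
\end{equation}
where the superscript $i$ means that the $i$th variable is omitted.

For $\tau\in[0,\infty)^k$, with ordered coordinates $\tau_{(1)}\ge\dots\ge\tau_{(k)}$, define
\begin{equation}
T_k(\tau)=e^{-\tau_{(k)}L}A\,e^{-(\tau_{(k-1)}-\tau_{(k)})L}A\cdots e^{-(\tau_{(1)}-\tau_{(2)})L}A\psi ,
\end{equation}
and $T_0=\psi$. We have $T_k(\tau)=AT_{k-1}(\tau^i)$ on the face $\tau_i=0$, and
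\begin{equation}\label{eq:shift}
T_k(\tau_1+u,\dots,\tau_k+u)=e^{-uL}T_k(\tau),\qquad u\ge0 .
\end{equation}
The closed span $\cK_k$ of the vectors $T_k(\tau)$ is therefore invariant under $e^{-uL}$, and reduces $H$. We prove by induction that
\begin{equation}\label{eq:ind}
L\ge0\ \text{ on }\cK_k,\qquad
\psi_k(\omega)=(-1)^k\int_{[0,\infty)^k}e^{-\omega\cdot\tau}T_k(\tau)\,d\tau\quad\text{a.e.}
\end{equation}
This is clear for $k=0$. Assume it for all indices below $k$. Let $\partial$ be the union of the faces $\tau_i=0$, each with its Lebesgue measure. Then $T_k$ is bounded and continuous on $\partial$, and Eq.~(\ref{eq:pull}) becomes
\begin{equation}\label{eq:face}
(L+\Omega)\psi_k(\omega)=(-1)^k\int_\partial e^{-\omega\cdot\tau}T_k(\tau)\,d\tau .
\end{equation}

Take any $(n-k)$-particle vector in the negative spectral subspace of $L$. The cyclic subspace that it generates is isomorphic to $L^2(\nu)$, with $\nu$ a finite measure on $(-\infty,0)$ and $L$ acting as multiplication by the variable $y$. Let $\phi(\tau,y)$ represent the projection of $T_k(\tau)$ on this subspace, and put
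\begin{equation}
S(\omega,y)=\int_\partial e^{-\omega\cdot\tau}\phi(\tau,y)\,d\tau .
\end{equation}
Since $T_k$ is bounded on $\partial$, Fubini's theorem shows that, for $\nu$-almost every $y$, this integral converges absolutely for all $\omega\in(0,\infty)^k$. It is then continuous in $\omega$. Equation~(\ref{eq:face}) and square integrability give
\begin{equation}
\int d\nu(y)\int d\omega\,\prod_iD(\omega_i)\,\frac{|S(\omega,y)|^2}{(y+\Omega)^2}<\infty .
\end{equation}
The singularity at $\Omega=-y$ is not integrable, and $D>0$. Hence, for almost every $y$,
\begin{equation}\label{eq:simplex}
S(\omega,y)=0\qquad\text{whenever all }\omega_i>0\text{ and }\Omega=-y .
\end{equation}

For $k=1$ this says that $\phi(0,y)=0$. For $k\ge2$ we use the variables $x_i=\tau_i-\tau_k$, $i<k$. They map $\partial$ bijectively onto $\mathbb R^{k-1}$, with unit Jacobian on each face, and $\omega\cdot\tau=\sum_{i<k}\omega_ix_i+\Omega\tau_k$. Thus Eq.~(\ref{eq:simplex}) states that the two-sided Laplace transform of $x\mapsto e^{y\tau_k(x)}\phi(\tau(x),y)$ converges absolutely and vanishes on an open subset of $\mathbb R^{k-1}$. By analytic continuation and uniqueness of the Fourier transform, $\phi=0$ almost everywhere.

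By continuity, the projection of $T_k(\tau)$ vanishes for every $\tau\in\partial$. The cyclic subspace was arbitrary, so these vectors lie in the spectral subspace $L\ge0$. By Eq.~(\ref{eq:shift}) so does all of $\cK_k$. For almost every $\omega$ the number $-\Omega$ is not an eigenvalue of $L$, so Eq.~(\ref{eq:face}) has only one solution. We obtain it by applying $\int_0^\infty e^{-u(L+\Omega)}du$ to the right side. With Eq.~(\ref{eq:shift}) this completes the proof of Eq.~(\ref{eq:ind}).

Now let $k\le n$ be the largest index for which $\psi_k$ is not zero almost everywhere. Then $\cK_k\ne\{0\}$. Since $\psi_{k+1}=0$, the bath is empty in almost every $\psi_k(\omega)$. By Eq.~(\ref{eq:ind}) and uniqueness of the Laplace transform, it is empty in every vector of $\cK_k$. But $\cK_k$ is invariant under $e^{-iHt}$, so it consists of lossless states. On this finite-dimensional space $H_S=H\ge E$.
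\end{proof}

\section{The long-time limit}\label{sec:late}

We can now prove the main result. For $U>0$, let $n_*$ be the larger root of
\begin{equation}\label{eq:nstar}
\frac U{2M}x^2+\Big(\delta-\frac U2\Big)x=E_* .
\end{equation}

\begin{theorem}\label{th:main}
Let $U>0$ and let $h_S$ be arbitrary. For every $N$ and every normalized $N$-particle initial state, $\limsup_{t\to\infty}\langle N_S(t)\rangle\le n_*$. If $\delta>0$, we also have $\limsup_{t\to\infty}\langle N_S(t)\rangle\le E_*/\delta$.
\end{theorem}

We work on the space with at most $N$ particles, where annihilation operators are bounded. Call an operator \emph{quasilocal} if it is a norm limit of polynomials in smeared creation and annihilation operators that conserve the particle number, or of such polynomials that lower it by one. If $B$ and $B'$ are quasilocal and of the same type, then $B^\dagger B'$ is quasilocal. So is $B(t)$, because the evolution at $U=0$ maps polynomials to polynomials and the Dyson series in $V$ converges in norm.

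We use the following compactness theorem of Lewin~\cite{Lewin}. Every sequence of density matrices with at most $N$ particles has a subsequence along which the expectations of all polynomials converge to those of another such density matrix. Convergence then holds for all quasilocal operators. The limit may have fewer particles, since it does not record those that have escaped. If the terms of the sequence commute with the particle number, so does the limit, and it is then determined by the number-conserving polynomials.

\begin{proof}
Let $\rho$ be any limit, in this sense, of $|\psi(t)\rangle\langle\psi(t)|$ along a sequence $t\to\infty$. We show in three steps that
\begin{equation}\label{eq:energy}
\Tr\rho H\le E_* .
\end{equation}

\emph{Step 1: the limit does not radiate.} Let $\cT$ be the set of functions $f$ with $f\sqrt D\in C_c^\infty(0,\infty)$. It is dense in $L^2(0,\infty)$. Put $R(f)=\int\bar fR\,d\omega$, $f_t=e^{-i\omega t}f$ and $j_f(t)=\int\bar f\sqrt De^{i\omega t}d\omega$. The Heisenberg equation gives the asymptotic fields~\cite{HK}
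\begin{equation}\label{eq:asym}
R_\pm(f)=\lim_{t\to\pm\infty}e^{iHt}R(f_t)e^{-iHt}=R(f)-i\int_0^{\pm\infty}j_f(t)A(t)\,dt .
\end{equation}
They are quasilocal, because $j_f$ decays rapidly. They also satisfy $e^{iHt}R_\pm(f)e^{-iHt}=R_\pm(f_{-t})$. Hence the subspace $\cN$ of vectors annihilated by all $R_\pm(f)$ is invariant under the evolution.

For any finite orthonormal family in $\cT$, Eq.~(\ref{eq:asym}) gives $\sum_m\|R_\pm(f^{(m)})\psi\|^2\le N$. The antilinear map $f\mapsto R_\pm(f)\psi$ is therefore Hilbert-Schmidt, hence compact. Since $f_{-t}\to0$ weakly,
\begin{equation}
\|R_\pm(f)\psi(t)\|=\|R_\pm(f_{-t})\psi\|\longrightarrow0 .
\end{equation}
So $\Tr\rho R_\pm(f)^\dagger R_\pm(f)=0$, which means that $\rho$ is supported in $\cN$.

\emph{Step 2: on $\cN$ the energy is quasilocal.} For $\chi\in\cN$ and $f\in\cT$, Eq.~(\ref{eq:asym}) gives
\begin{equation}\label{eq:norad}
R(f)\chi=i\int_0^\infty j_f(t)A(t)\chi\,dt,\qquad\int_{-\infty}^\infty j_f(t)A(t)\chi\,dt=0 .
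\end{equation}
Let $\theta$ be the unit step function. Let $\Theta$ be a smoothed step whose derivative is a Schwartz function with integral one and Fourier support in $[-\frac12,\frac12]$. Define
\begin{equation}
k_\omega(t)=ie^{i\omega t}[\theta(t)-\Theta(\omega t)],\qquad B_\omega=\int k_\omega(t)A(t)\,dt .
\end{equation}
The operator $B_\omega$ is quasilocal, with $\|B_\omega\|\le C_N/\omega$. The function $\int\bar f\sqrt De^{i\omega t}\Theta(\omega t)\,d\omega$ decays rapidly in $t$, and its frequencies lie in a compact subset of $(0,\infty)$. It therefore equals $j_{f'}$ for some $f'\in\cT$, and by Eq.~(\ref{eq:norad}) it gives zero when integrated against $A(t)\chi$. Hence $R(f)\chi=\int\bar f\sqrt DB_\omega\chi\,d\omega$ for all $f\in\cT$. In other words, $R(\omega)\chi=\sqrt{D(\omega)}B_\omega\chi$ almost everywhere. It follows that $\chi$ has finite energy, equal to $\langle\chi,H_{\rm loc}\chi\rangle$, where
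\begin{equation}
H_{\rm loc}=H_S+\int_0^\infty D(\omega)\big[A^\dagger B_\omega+B_\omega^\dagger A+\omega B_\omega^\dagger B_\omega\big]d\omega .
\end{equation}
The integral converges in norm because $\Lambda<\infty$. So $H_{\rm loc}$ is quasilocal.

\emph{Step 3: time averaging.} As in the many-body RAGE theorem of Lampart and Lewin~\cite{LL}, take a limit $\bar\rho$ of the averages $T^{-1}\int_0^Te^{-iHt}\rho\,e^{iHt}dt$ along a sequence $T\to\infty$. For quasilocal $B$ we have $\Tr\bar\rho B(t)=\Tr\bar\rho B$, so $\bar\rho$ is stationary. Its eigenspaces with nonzero eigenvalue are finite dimensional and invariant, so it is a mixture of eigenvectors of $H$. Like each of the averages, it is supported in $\cN$. Step 2, energy conservation and Theorem~\ref{th:bound} now give
\begin{equation}
\Tr\rho H=\Tr\rho H_{\rm loc}=\Tr\bar\rho H_{\rm loc}=\Tr\bar\rho H\le E_* .
\end{equation}

This proves Eq.~(\ref{eq:energy}). Let $x=\Tr\rho N_S$. We have $V\ge0$ and $V\ge\frac U2(N_S^2/M-N_S)$. By Eq.~(\ref{eq:lower}) and convexity, $\delta x\le E_*$ and $\delta x+\frac U2(x^2/M-x)\le E_*$. Every limit point of $\langle N_S(t)\rangle$ is of the form $\Tr\rho N_S$, so the theorem follows.
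\end{proof}

The sectors evolve independently, so by dominated convergence the same bounds hold for every state with finite mean particle number, including coherent states.

In the mean-field scaling $U=g/N$, the energy $E_*$ stays bounded by Eq.~(\ref{eq:Estar}). Thus for $\delta>0$ the number of survivors is bounded uniformly in $N$. For $\delta\le0$, Eq.~(\ref{eq:nstar}) bounds the surviving fraction by $2M|\delta|/g$ as $N\to\infty$.

\section{The lifetime of the antisymmetric states}\label{sec:life}

From now on we consider the uniform chain. Let $h$ be the one-particle Hamiltonian of chain and bath, and let $e_j$ be the site orbitals. Let $P_\pm$ project on the even and odd one-particle states, the bath being even. The relevant propagator and its integrated norm are
\begin{equation}
G_{jl}(t)=\langle e_j,P_+e^{-iht}e_l\rangle,\qquad\kappa=\int_0^\infty\|G(t)\|\,dt .
\end{equation}

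\begin{theorem}\label{th:life}
Let $U>0$ and $g=UN$, and let the initial state $\psi$ be any antisymmetric $N$-particle state.

(a) For all $t\ge0$, $\langle N_R(t)\rangle\le M(e^{gt/2}-1)^2$.

(b) Suppose that $\delta>0$ and that $\mu$ is integrable. Then $\kappa<\infty$. If $3\kappa g\le1$, then $\langle N_R(t)\rangle\le\frac43\kappa Mg^2t$ for all $t\ge0$.

(c) Under the same assumptions on $\delta$ and $\mu$ there are $c,g_0,t_0>0$, independent of $N$ and $\psi$, such that for $g\le g_0$ and $N\ge2M$,
\begin{equation}
\langle N_R(t)\rangle\ge cg^2t\qquad\text{for}\quad t_0\le t\le\frac{3N}{8\kappa Mg^2}.
\end{equation}
\end{theorem}

By (b) and (c), losing a small fixed fraction of the particles takes a time of order $N/g^2=1/(U^2N)$. By (a) and Theorem~\ref{th:main}, for every $g>0$ and $\delta>0$ the two limits do not commute:
\begin{equation}
\lim_{t\to\infty}\lim_{N\to\infty}\frac{\langle N_S(t)\rangle}N=1,\qquad
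\lim_{N\to\infty}\limsup_{t\to\infty}\frac{\langle N_S(t)\rangle}N=0 .
\end{equation}

\begin{proof}
Write $a(f)$ for the annihilation operator of an orbital $f$. Put $b_j=a(P_-e_j)$ and $c_j=a(P_+e_j)$. Define $N_-=\sum_jb_j^\dagger b_j$, $N_c=\sum_jc_j^\dagger c_j$ and $N_+=N_c+N_R=N-N_-$. By reflection symmetry,
\begin{equation}
V=\frac U2\sum_j\big(b_j^{\dagger2}b_j^2+c_j^{\dagger2}c_j^2+4b_j^\dagger b_jc_j^\dagger c_j+b_j^{\dagger2}c_j^2+c_j^{\dagger2}b_j^2\big).
\end{equation}
Only the last two terms of $V$ change $N_+$, and the rest of $H$ conserves it. Hence
\begin{equation}\label{eq:rate}
r(t):=\frac d{dt}\langle N_+(t)\rangle=-2U\sum_j\operatorname{Im}\langle b_j^2\psi(t),c_j^2\psi(t)\rangle .
\end{equation}

\emph{Part (a).} We have $b_j^\dagger b_j\le N_-/2$, $c_j^\dagger c_j\le N_c$ and $\sum_jc_jc_j^\dagger\le N_c+M$. Moving one factor $c_j$ to the left in Eq.~(\ref{eq:rate}) and applying the Cauchy-Schwarz inequality gives
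\begin{equation}\label{eq:rbound}
|r|\le gz(z+\sqrt M),\qquad z(t)=\langle N_c(t)\rangle^{1/2}.
\end{equation}
Since $z^2\le\langle N_+\rangle$, which vanishes at $t=0$, integration gives $\langle N_+\rangle^{1/2}\le\sqrt M(e^{gt/2}-1)$.

\emph{Part (b).} On even chain vectors $G$ solves
\begin{equation}
\dot G(t)=-ih_SG(t)-\int_0^t\mu(t-t')\,vv^\dagger G(t')\,dt',\qquad G(0)=1 .
\end{equation}
Let $\Sigma(\zeta)=\int D(\omega)(\zeta-\omega)^{-1}d\omega$. For integrable $\mu$, the Paley-Wiener theorem for Volterra equations~\cite{GM,GLS} states that $G$ is integrable if and only if $\zeta-h_S-\Sigma(\zeta)vv^\dagger$ is invertible, on even vectors, for all $\operatorname{Im}\zeta\ge0$. We check this in three cases.

For $\operatorname{Im}\zeta>0$, the matrix has positive definite imaginary part. For real $\zeta\le0$, it is at most $-\delta$. For real $\zeta>0$ we have $\operatorname{Im}\Sigma=-\pi D<0$, so a null vector would be an even eigenvector of $h_S$ orthogonal to $v$. There is none, because $\sum_j\sin\frac{\pi kj}{M+1}=\cot\frac{\pi k}{2M+2}\ne0$ for odd $k\le M$. Thus $\kappa<\infty$.

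Next, $[c_l,V]=UF_l$ with $F_l=(c_l^\dagger c_l+2b_l^\dagger b_l)c_l+c_l^\dagger b_l^2$. For any $\chi$ with at most $N$ particles, the operator bounds of part (a) give
\begin{equation}\label{eq:F}
\Big(\sum_l\|F_l\chi\|^2\Big)^{1/2}\le\frac N2\Big(3\|N_c^{1/2}\chi\|+\sqrt M\|\chi\|\Big).
\end{equation}
Let $f^\tau=e^{ih\tau}f$. For even $f$ the operator $a(f^t)$ annihilates $\psi$, so Duhamel's formula has no free term:
\begin{equation}\label{eq:duh}
e^{iHt}a(f)\psi(t)=-iU\int_0^t\sum_l\langle f^\tau,e_l\rangle F_l(t-\tau)\psi\,d\tau .
\end{equation}
For $f=P_+e_j$ the kernel is $G_{jl}(\tau)$. Therefore $\sup z\le\frac12\kappa g(3\sup z+\sqrt M)$, where $\sup z\le\sqrt N$ is finite. If $3\kappa g\le1$, this gives $z\le\kappa g\sqrt M\le\sqrt M/3$. Then Eq.~(\ref{eq:rbound}) yields
\begin{equation}\label{eq:upper}
\langle N_R(t)\rangle\le\langle N_+(t)\rangle\le\tfrac43\kappa Mg^2t .
\end{equation}

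\emph{Part (c).} All constants below are uniform in $N$, $t$ and $\psi$. Let $y_1$ and $y_2$ be the suprema of $\|a(f)\psi(t)\|$ and $\|a(f)a(f')\psi(t)\|$ over $t\ge0$ and over orbitals $f,f'$ of the form $(P_+e_j)^\tau$ with $\tau\ge0$. Equations~(\ref{eq:F}) and~(\ref{eq:duh}) give $y_1=O(g)$. For two operators we use Duhamel's formula with
\begin{equation}
[a(f)a(f'),V]=U\sum_l\Big[\langle f,e_l\rangle F_la(f')+\langle f',e_l\rangle F_la(f)+\langle f,e_l\rangle\langle f',e_l\rangle(b_l^2+c_l^2)\Big].
\end{equation}
Since $\|N_c^{1/2}a(f)\psi(t)\|\le\sqrt My_2$, we obtain $y_2\le Cg(y_2+y_1+1)$. Hence $y_2=O(g)$ for small $g$. All terms except the one with $b_l^2$ then contribute $O(g^2)$, and
\begin{equation}\label{eq:pair}
c_j^2(t)\psi=-iU\sum_l\int_0^tG_{jl}(\tau)^2\,b_l^2(t-\tau)\psi\,d\tau+O(g^2).
\end{equation}

We now average over the fast oscillations, in the manner of the secular approximation~\cite{Davies}. Let $\varphi_k$ be the $m=\lfloor M/2\rfloor$ real normalized odd eigenvectors of $h_S$. Their energies $E_k\ge\delta$ are distinct. With $\beta_k=a(\varphi_k)$, write
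\begin{equation}
b_j^2=\sum_\Omega Q_{j\Omega},\qquad
Q_{j\Omega}=\sum_{E_k+E_{k'}=\Omega}\varphi_k(j)\varphi_{k'}(j)\beta_k\beta_{k'} .
\end{equation}
The vectors $\chi_{j\Omega}(t)=N^{-1}e^{i\Omega t}Q_{j\Omega}(t)\psi$ are $O(1)$. Their derivatives are $O(g)$, because $\|[Q_{j\Omega},V]\|=O(UN^2)$. Equations~(\ref{eq:rate}) and~(\ref{eq:pair}) give
\begin{equation}
r(t)=2g^2\operatorname{Re}\sum_{j,l,\Omega,\Omega'}e^{i(\Omega-\Omega')t}\int_0^tG_{jl}(\tau)^2e^{i\Omega'\tau}\langle\chi_{j\Omega}(t),\chi_{l\Omega'}(t-\tau)\rangle\,d\tau+O(g^3).
\end{equation}
Replacing $\chi_{l\Omega'}(t-\tau)$ by $\chi_{l\Omega'}(t)$ costs at most $Cg^2\int_0^\infty\|G\|^2\min(1,g\tau)\,d\tau$. Extending the integral to infinity costs at most $Cg^2\int_t^\infty\|G\|^2d\tau$. After these changes, integration by parts shows that the terms with $\Omega\ne\Omega'$ contribute $O(g^2+g^3T)$ to $\int_0^Tr\,dt$. Using $G(-\tau)=G(\tau)^\dagger$, we find
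\begin{equation}\label{eq:golden}
\langle N_+(T)\rangle=U^2\int_0^T\sum_{\Omega,j,l}\cS_{jl}(\Omega)\big\langle(Q_{j\Omega}^\dagger Q_{l\Omega})(t)\big\rangle\,dt+\eta\,g^2T,
\qquad\cS_{jl}(\Omega)=\int_{-\infty}^\infty G_{jl}(\tau)^2e^{i\Omega\tau}d\tau .
\end{equation}
Here $\eta\to0$ as $g\to0$ and $T\to\infty$, uniformly in $N$ and $\psi$.

It remains to bound $\cS$ from below. The Laplace transform of the equation for $G$ gives $G(\tau)=\int_0^\infty e^{-i\omega\tau}x(\omega)x(\omega)^\dagger d\omega$, where
\begin{equation}
x(\omega)=\sqrt{D(\omega)}\,\big[\omega-h_S-\Sigma(\omega+i0)vv^\dagger\big]^{-1}v .
\end{equation}
Hence, for $w\in\mathbb C^M$,
\begin{equation}\label{eq:Spos}
w^\dagger\cS(\Omega)w=2\pi\int_0^\Omega\Big|\sum_j\bar w_jx_j(\omega)x_j(\Omega-\omega)\Big|^2d\omega\ge0 .
\end{equation}
Away from the eigenvalues of $h_S$, the vector $x(\omega)$ is a nonzero multiple of $(\omega-h_S)^{-1}v$. If Eq.~(\ref{eq:Spos}) vanishes for some $\Omega>0$, then the rational function
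\[
\sum_j\bar w_j\,[(\omega-h_S)^{-1}v]_j\,[(\Omega-\omega-h_S)^{-1}v]_j
\]
vanishes identically. Its leading term as $\omega\to\infty$ gives $\sum_jw_j=0$. So $\ker\cS(\Omega)$ is orthogonal to $v$, and there is $\sigma>0$ with $\cS(\Omega)\ge\sigma vv^\dagger$ for each of the finitely many pair energies.

By orthonormality, $\sum_jQ_{j\Omega}$ equals $\beta_k^2$ if $\Omega=2E_k$, and vanishes otherwise. The integrand in Eq.~(\ref{eq:golden}) is therefore at least
\begin{equation}
\sigma\sum_k\langle\beta_k^{\dagger2}\beta_k^2\rangle\ge\sigma\big(\langle N_-\rangle^2/m-\langle N_-\rangle\big).
\end{equation}
In the stated time range Eq.~(\ref{eq:upper}) gives $\langle N_-\rangle\ge N/2$. As $N\ge4m$, the last expression is at least $\sigma N^2/(8m)$. Finally, $\langle N_R\rangle=\langle N_+\rangle-O(g^2)$. Taking $g_0$ small and $t_0$ large proves (c) with $c=\sigma/(16m)$.
\end{proof}

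\section{The two-site BH model}\label{sec:two}

For $M=2$ and $U\ne0$, Theorem~\ref{th:dark} allows at most one particle. Thus $\cD$ is spanned by the vacuum and $(a_1^\dagger-a_2^\dagger)|0\rangle$, whose energy is $\varepsilon+J$. Also $\delta=\varepsilon-J-2\Lambda$.

Theorem~\ref{th:main} can be refined by using parity. The projector $\Pi$ on odd values of $N_-$ is quasilocal and commutes with $H$ and $A$. Let $p_{\rm odd}$ be its conserved expectation. In the proof of Theorem~\ref{th:bound}, the spaces $\cK_k$ inherit the parity of the eigenvector. The only lossless state of even parity is the vacuum, so every eigenvector of even parity has $E\le0$. Step 3 of the proof of Theorem~\ref{th:main} then gives
\begin{equation}\label{eq:parity}
\Tr\rho H\le E_*\,p_{\rm odd}.
\end{equation}

Suppose that $U>0$ and $\delta>0$, so that $E_*=\varepsilon+J>0$. By Eq.~(\ref{eq:lower}), $H\ge E_*N_-+\delta N_c$. Since $N_-\ge\Pi$, Eq.~(\ref{eq:parity}) forces $\Tr\rho N_c=0$ and $\Tr\rho N_-=p_{\rm odd}$. For every initial state we therefore obtain the exact limit
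\begin{equation}
\lim_{t\to\infty}\langle N_S(t)\rangle=p_{\rm odd}.
\end{equation}
The lossless fixed point of Ref.~\cite{KPK} corresponds to the state $(a_1^\dagger-a_2^\dagger)^N|0\rangle$. It keeps one particle if $N$ is odd and none if $N$ is even. This extends the one-particle remainder known from Markovian pair loss~\cite{MS} to baths with memory and to all repulsive interactions.

Under the assumptions of Theorem~\ref{th:life}(c), the integrand of Eq.~(\ref{eq:golden}) gives the time-averaged loss rate to leading order in $g$:
\begin{equation}
\frac\pi2U^2\langle N_-(N_--1)\rangle\int_0^{2(\varepsilon+J)}\!\varrho(\omega)\,\varrho(2\varepsilon+2J-\omega)\,d\omega,\qquad
\varrho(\omega)=\frac{2D(\omega)}{|\omega-\varepsilon+J-2\Sigma(\omega+i0)|^2}.
\end{equation}
The particles leave in pairs, and the rate depends on the spectral density at every frequency up to the pair energy.

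Theorem~\ref{th:main} is also informative for $\delta<0$. Take the Ohmic bath with $\lambda=0.005$ and $E_c=30J$, the interaction $UN=6J$ used in Ref.~\cite{KPK}, and for instance $\varepsilon=J$. Then $\delta=-0.3J$. For large $N$ the surviving fraction is asymptotically at most $1/5$, where mean-field theory gives $1$.

\section{The four-site BH model}\label{sec:four}

For $M=4$, Theorem~\ref{th:dark} still allows up to six particles. We show that, for every $U\ne0$, the space $\cD$ is spanned by the vacuum and the two odd one-particle states.

Represent $a_j^\dagger$ by a variable $z_j$ and $a_j$ by $\partial/\partial z_j$, and put
\begin{equation}
W=z_1+z_2+z_3+z_4,\quad X=z_1+z_2-z_3-z_4,\quad Y=z_1-z_2+z_3-z_4,\quad Z=z_1-z_2-z_3+z_4 .
\end{equation}
Let $\xi$ be a lossless eigenvector, a homogeneous polynomial of degree $n$. The conditions $p_1\xi=p_2\xi=p_3\xi=0$ say that $\xi$ does not depend on $W$ and that
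\begin{equation}\label{eq:harm}
(\partial_X^2+\partial_Y^2+\partial_Z^2)\xi=0,\qquad\partial_X\partial_Y\partial_Z\xi=0 .
\end{equation}
On such polynomials, substitution gives $H_S-n\varepsilon=-\frac J2(K-WK')$, where
\begin{align}
K&=(X+Y)\partial_X+(X-3Y)\partial_Y-Z\partial_Z-u(n_Xn_Y+n_Yn_Z+n_Zn_X),\\
K'&=\partial_Z+u(Z\partial_X\partial_Y+X\partial_Y\partial_Z+Y\partial_Z\partial_X).
\end{align}
Here $u=U/J$ and $n_X=X\partial_X$, and likewise for $Y$ and $Z$. So $\xi$ is an eigenvector of $K$ with $K'\xi=0$. For $n=1$ this leaves the span of the odd orbitals $X$ and $Y$.

Let $n\ge2$ and write $\xi=\sum_sZ^s\xi_s(X,Y)$. Since $K$ preserves the degree in $Z$, each nonzero term is an eigenvector with the same eigenvalue. We use two facts about $K$.

(i) No nonzero polynomial $Z^s(\alpha X^d+\beta Y^d)$ with $d\ge2$ is an eigenvector. For $d\ge3$, the operator $K$ produces the distinct mixed terms $d\alpha X^{d-1}Y$ and $d\beta XY^{d-1}$. For $d=2$ the mixed term forces $\beta=-\alpha$, while $X^2$ and $Y^2$ have different diagonal coefficients.

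(ii) For $d=1$ the eigenvectors are the multiples of $Z^s(X+\beta Y)$ with $\beta^2+4\beta=1$.

By Eq.~(\ref{eq:harm}), $\partial_X\partial_Y\xi_s=0$ for $s\ge1$. By (i), these $\xi_s$ vanish or have degree at most one. The Laplace equation then gives $\xi_s=0$ for $s\ge3$. The remaining conditions include
\begin{gather}
\xi_1+u(X\partial_Y+Y\partial_X)\xi_1=0,\label{eq:c1}\\
2\xi_2+u\partial_X\partial_Y\xi_0+2u(X\partial_Y+Y\partial_X)\xi_2=0,\qquad
(\partial_X^2+\partial_Y^2)\xi_0=-2\xi_2 .\label{eq:c2}
\end{gather}
If $\xi_1\ne0$, then $n=2$ and $\xi_1\propto X+\beta Y$. Equation~(\ref{eq:c1}) gives $\beta^2=1$, which contradicts (ii). So $\xi_1=0$. If also $\xi_2=0$, then Eq.~(\ref{eq:c2}) and (i) give $\xi_0=0$. Two cases with $\xi_2\ne0$ remain.

For $n=2$, take $\xi_2=1$, so that the eigenvalue is $-2$. Write $\xi_0=\gamma_0X^2+\gamma_1XY+\gamma_2Y^2$. The $X^2$ and $Y^2$ coefficients of the eigenvalue equation give $\gamma_1=-4\gamma_0=4\gamma_2$. This contradicts the Laplace equation, which requires $\gamma_0+\gamma_2=-1$.

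For $n=3$, take $\xi_2=X+\beta Y$, so that the eigenvalue is $\beta-1-2u$. Write $\xi_0=\sum_i\gamma_iX^{3-i}Y^i$. Equation~(\ref{eq:c2}) gives $\gamma_1=-\beta-1/u$, $\gamma_2=-1-\beta/u$ and $3\gamma_0=\beta/u$. The $X^2Y$ coefficient of the eigenvalue equation reads $3\gamma_0+2\gamma_2=\beta\gamma_1$. It reduces to $\beta^2=2$, which again contradicts (ii). This completes the classification.

As for two sites, the vacuum is the only lossless state of even parity, so Eq.~(\ref{eq:parity}) holds. For $U>0$ and $\delta>0$ we have $E_*=\varepsilon+\frac12(1+\sqrt5)J$, and
\begin{equation}
p_{\rm odd}\le\liminf_{t\to\infty}\langle N_S(t)\rangle\le\limsup_{t\to\infty}\langle N_S(t)\rangle\le\frac{E_*}{\delta}\,p_{\rm odd}.
\end{equation}
The three lossless configurations of Ref.~\cite{KPK}, with amplitudes proportional to $(1,-1,1,-1)$, $(0,1,-1,0)$ and $(1,0,0,-1)$, are antisymmetric. The corresponding $N$-particle condensates therefore lose every particle when $N$ is even.

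\section{Conclusions}

We have shown that the $Z_2$ protection found in the mean-field theory of a BH chain with a common non-Markovian bath is temporary. The interaction reduces the lossless subspace to a finite-dimensional space of harmonic polynomials. That space bounds the energy of all bound states, and hence the number of particles that a repulsive chain can retain. Neither statement needs a small parameter.

For two and four sites we found all lossless states, and saw that what the symmetry protects in the exact dynamics is the parity of the number of particles in odd orbitals. For small $UN$ and $\delta>0$, the mean-field prediction of no loss holds on times short compared with $1/(U^2N)$ and fails on that scale.

Several questions remain. For large $UN$ we prove that the particles leave, and that this takes a time at least of order $\ln N$ at fixed $UN$, but we have no upper bound on that time. We have not determined the maximal number of particles in a lossless state of a long uniform chain. Our proofs also use the conservation of particle number and a bath with finitely many quanta, so counter-rotating couplings and finite temperature are not covered.

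\end{document}
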